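\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\gens}{\mathcal{S}}
\newcommand{\rels}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cay}{\operatorname{Cay}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Minimal growth in small cancellation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

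\begin{document}

\begin{abstract}
We determine the generating sets of minimal exponential growth rate for a large class of small cancellation groups, finitely or infinitely presented: they are exactly the conjugates of the defining generating set. The class contains random groups with any fixed positive number of relators and random groups of small positive density.

We show that for every $n\geq 2$ the minimal growth rates of $n$--generator $C'(1/6)$ groups contain an interval with right endpoint $2n-1$. The minimal growth rates of torsion-free hyperbolic groups are dense in this interval.

In the opposite direction, for every $\lambda>0$ we construct a two-generator, torsion-free $C'(\lambda)$ group that is not Hopfian. Thus, a question of Arzhantseva, Cashen, Gruber, and Hume on the minimal growth of small cancellation groups has a positive answer generically and a negative answer in general.
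\end{abstract}

\maketitle

\section{Introduction}

The exponential growth rate of a finitely generated group depends on the generating set. Its infimum over all finite generating sets is an invariant of the group, the \emph{minimal growth rate}. The problems of computing this invariant and of finding the generating sets that realize it were put forward by Grigorchuk and de la Harpe \cite{GH97}, \cite[Chapter~VII]{dlH00}. They are difficult because a sharp lower bound has to hold for all generating sets at once. Exact answers have been found for special families, such as free groups, certain free products \cite{Man11}, and certain metabelian groups \cite{BT17}.

For hyperbolic groups there are general lower bounds \cite{AL06}, and Fujiwara and Sela \cite{FS23} proved that the growth rates of a fixed hyperbolic group form a well-ordered set. In particular, the infimum is attained. Their limiting argument does not say where it is attained, and it does not cover infinitely presented small cancellation groups. See \cite{FKT26} for recent work on the bottom of this well-ordered set.

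In this paper we solve the minimization problem for generic small cancellation presentations, including infinite ones. We then use the solution to produce an interval of minimal growth rates, and we show by example that small cancellation alone is not enough. The rest of the introduction states these results and outlines the main proof.

\subsection{Minimal growth}
For a group $G$ with a finite generating set $\T$, put
\[
\omega(G,\T):=\lim_{i\to\infty}\#\{g\in G\mid |g|_\T\leq i\}^{1/i},
\qquad \omega(G):=\inf_\T\omega(G,\T).
\]
Arzhantseva, Cashen, Gruber, and Hume proved that graphical $Gr'(1/6)$ groups whose defining graphs have finite components are growth tight \cite[Theorem~5.2]{ACGH}. They asked whether these groups attain their minimal growth rate on the defining generating set \cite[Question~1.5]{ACGH}, extending a question of Grigorchuk and de la Harpe about surface groups. They pointed out that a positive answer would give a large supply of Hopfian groups, and they singled out the classical case:

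\begin{question}\label{q:main}
Let $G=\langle\gens\mid\rels\rangle$ be a $C'(1/6)$ presentation with $\gens$ finite. Is $\omega(G)=\omega(G,\gens)$?
\end{question}

\subsection{Rigidity theorem}
Fix an alphabet $\gens$ with $n\geq 2$ letters. We call a reduced word \emph{typical} if its short subwords are nearly equidistributed and it cannot be read in a small part of a proper Stallings graph of rank at most $n$. All but an exponentially small proportion of the words of a given length are typical. A set of relators is \emph{admissible} if it satisfies a small cancellation condition depending only on $n$, the relators are long and are not proper powers, and every subword comprising at least a quarter of a relator is typical. See Definition~\ref{def:admissible}. There may be infinitely many relators.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $G=\langle\gens\mid\rels\rangle$ with $\rels$ non-empty and admissible. Then $\omega(G)=\omega(G,\gens)$. A finite generating set $\T$ satisfies $\omega(G,\T)=\omega(G)$ if and only if $\T^\pm\setminus\{1\}$ is conjugate to $\gens^\pm$.
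\end{thm*}

Here $\T^\pm:=\T\cup\T^{-1}$. The defining Cayley graph can therefore be recovered from the abstract group, as its unique Cayley graph of slowest growth.

\subsection{Random groups}
Shukhov \cite{Shu99} and Ollivier \cite{Oll06} showed that the growth rate of a generic presentation, with respect to its own generators, is close to $2n-1$. The rigidity theorem takes all other generating sets into account.

\begin{thm*}[Corollary~\ref{cor:random}]
For every $n\geq2$ there is $d>0$ with the following property. Let $G$ be defined over $\gens$ by at least one and at most $(2n-1)^{d\ell}$ independent random relators of length $\ell$. With probability tending to $1$ exponentially fast in $\ell$, the group $G$ attains its minimal growth rate exactly on the conjugates of $\gens$, up to inverses and the identity element.
\end{thm*}

Our $d$ is small, and we do not find the optimal value. Some restriction is needed when $n\geq 3$. At densities between $1-\log_{2n-1}(2n-3)$ and $1/2$, some relator contains a generator exactly once, so $\omega(G)\leq 2n-3$, whereas $\omega(G,\gens)$ tends to $2n-1$ by \cite{Oll06}.

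\subsection{Range of minimal growth rates}
Erschler \cite{Ers04} showed that the numbers $\omega(G,\gens)$ take continuum many values on small cancellation presentations. We obtain a whole interval of values, and we obtain it for the group invariant $\omega(G)$.

\begin{thm*}[Theorem~\ref{thm:interval}]
For every $n\geq2$ there is $\alpha_n<2n-1$ such that every number in $[\alpha_n,2n-1]$ is the minimal growth rate of an $n$--generator, torsion-free $C'(1/6)$ group. The minimal growth rates of finitely presented such groups are dense in this interval.
\end{thm*}

In particular, minimal growth rates can be transcendental, and the well-ordering of \cite{FS23} fails once the hyperbolic group is allowed to vary. We do not determine the full range of the invariant.

\begin{question}
Is every real number greater than $1$ the minimal growth rate of a finitely generated group?
\end{question}

\subsection{The Hopf property}
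The groups in the rigidity theorem are Hopfian, as anticipated in \cite{ACGH}; see Corollary~\ref{cor:hopf}. Coulon and Guirardel \cite{CG19} proved the Hopf property for lacunary hyperbolic groups with bounded torsion. For small cancellation groups their hypothesis requires large gaps between the lengths of the relators, whereas admissible presentations may have relators of every sufficiently large length. Without any extra hypothesis the conclusion is false.

\begin{thm*}[Theorem~\ref{thm:nonhopf}]
For every $\lambda>0$ there is a torsion-free, non-Hopfian group $G$ with a $C'(\lambda)$ presentation on two generators $a,b$. It satisfies $\omega(G)<\omega(G,\{a,b\})$.
\end{thm*}

This answers Question~\ref{q:main} negatively. The idea of combining growth tightness with failure of the Hopf property is due to Sambusetti \cite{Sam02}. Our construction iterates an endomorphism of a free group, in the spirit of Sapir and Wise \cite{SW02}. Non-Hopfian groups satisfying the conditions $C(4)$ and $T(4)$ were found by Lee and Sakuma \cite{LeeSak17}.

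\subsection{The idea of the proof of the rigidity theorem}
Let $F$ be the free group on $\gens$, let $q:=2n-1$, and let $\ell$ be the length of a shortest relator. The difference $q-\omega(G,\gens)$ is at least about $q^{-\ell/2}$, and it can be this small. We must therefore estimate the growth rate of every other generating set with exponentially small error.

First we reduce to generating sets that come from bases of $F$. The method of Arzhantseva and Ol'shanskii \cite{AO96}, as developed by Kapovich and Schupp \cite{KS05}, shows that $n$ elements of $G$ either generate a free group or lift to a basis of $F$. A Freiheitssatz that holds in all bases simultaneously lets us find, inside an arbitrary generating set, $n$ elements that either are free or lift to a basis.

Then we compare bases. We make no attempt to understand the presentation of $G$ in a new basis $\B$. Instead, to a typical word $u$ we associate a $\B$--word $\hat u$, its \emph{core}, such that an element of $F$ whose $\gens$--spelling contains $u$ has $\hat u^{\pm1}$ in its $\B$--spelling. Elements whose $\B$--spellings avoid the cores of all approximate half-relators have distinct images in $G$. The point is that cores are longer than the original words by a factor $1+2c$, with one constant $c>0$ and one notion of typical word for \emph{all} non-standard bases. Avoiding them costs less than $q^{-(1/2+c/4)\ell}$ in growth rate.

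\section{Preliminaries}

Throughout, $\gens$ is a set of $n\geq2$ letters, $F$ is the free group on $\gens$, and $q:=2n-1$. There are $2nq^{i-1}$ reduced words of length $i\geq 1$. Unless another basis is mentioned, words are written over $\gens^\pm$, and $|u|$ is the length of $u$. A subset of a group is \emph{free} if it freely generates a free subgroup.

\subsection{Growth}
Sphere sizes are submultiplicative, so in an infinite group the sphere of radius $i$ has at least $\omega(G,\T)^i$ elements. A generating set containing a free subset of size $n$ has growth rate at least $q$. In particular, $\omega(F)=q$, since every generating set of $F$ contains $n$ homologically independent elements.

The next lemma is a standard counting argument, compare \cite{Ros20}.

\begin{lemma}\label{lem:avoid}
Let $V$ be a set of non-empty reduced words, and let $1<\beta<q$ satisfy $\sum_{v\in V}\beta^{1-|v|}\leq q-\beta$. Then for each $i$ at least $\beta^i$ reduced words of length $i$ have no subword in $V$.
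\end{lemma}

\begin{proof}
Let $N_i$ be the number of these words, with $N_i:=0$ for $i<0$. We show $N_{i+1}\geq\beta N_i$ by induction. Each word counted by $N_i$ has at least $q$ reduced extensions by one letter, and an extension fails to be counted only if it ends with some $v\in V$. Hence
\[
N_{i+1}\geq qN_i-\sum_{v\in V}N_{i+1-|v|}\geq\Bigl(q-\sum_{v\in V}\beta^{1-|v|}\Bigr)N_i\geq\beta N_i.\qedhere
\]
\end{proof}

\subsection{Small cancellation}
Sets of relators $\rels$ are \emph{symmetrized}: they consist of cyclically reduced words and are closed under inversion and cyclic permutation. When we add a relator to a presentation we add its symmetrized closure. The condition $C'(\lambda)$ says that distinct $r,r'\in\rels$ have no common prefix of length at least $\lambda|r|$. Such common prefixes are called \emph{pieces}. An element of $\rels$ of length $j$ is determined by its first $\lceil\lambda j\rceil$ letters, so
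\begin{equation}\label{eq:count}
\#\{r\in\rels\mid |r|=j\}\leq 2nq^{\lambda j}.
\end{equation}
Our relators will never be proper powers. Consequently, a word occurring at two different places in the cyclic words $r^{\pm1}$ is a piece, and for $\lambda\leq 1/6$ the group is torsion-free \cite[Section~V.10]{LS77}.

In the rest of this section $G=\langle\gens\mid\rels\rangle$ is a $C'(\lambda)$ presentation without proper powers, $\lambda\leq1/100$, and all relators have length at least $100$.

\begin{lemma}[Greendlinger, {\cite[Theorem~V.4.4]{LS77}}]\label{lem:green}
A non-empty reduced word that is trivial in $G$ contains a prefix $v$ of some $r\in\rels$ with $|v|>(1-3\lambda)|r|$.
\end{lemma}

For $r\in\rels$, let $h(r)$ be the prefix of $r$ of length $\lceil(1-3\lambda)|r|/2\rceil$.

\begin{corollary}\label{cor:inject}
Distinct reduced words containing none of the words $h(r)$ represent distinct elements of $G$.
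\end{corollary}

\begin{proof}
If distinct reduced words $x$ and $y$ are equal in $G$, apply Lemma~\ref{lem:green} to the reduced form of $xy^{-1}$. At least half of $v$ lies in $x$ or in $y^{-1}$.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $x,y\in\gens^\pm$ and $g\in G$. If $gx^ig^{-1}=y^j$ with $i,j\geq1$, then $x=y$ and $g\in\langle x\rangle$.
\end{lemma}

\begin{proof}
A subword of $r\in\rels$ that is a power of a letter has length less than $\lambda|r|+1$, since deleting one letter from it gives a piece. Let $p$ be a shortest word representing an element of $\langle y\rangle g\langle x\rangle$. Replacing $i$ and $j$ by a common multiple of the pair, assume that $i$ is much larger than $|p|$.

If $p$ is non-empty, then $px^ip^{-1}y^{-j}$ is reduced and trivial in $G$. Take $v$ and $r$ as in Lemma~\ref{lem:green}. If $v$ contains all of $x^i$, then $|r|\geq i$ and $|v|\leq 2|p|+2\lambda|r|+2$, which is impossible for large $i$. Otherwise $v$ meets at most one of the geodesic words $p^{\pm1}$, so $|v|\leq|r|/2+2\lambda|r|+2$, which is again impossible.

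Hence $p$ is empty. Lemma~\ref{lem:green} now shows that $x^iy^{-j}$ is freely trivial, so $x=y$ and $g\in\langle x\rangle$.
\end{proof}

A reduced word is \emph{taut} if it does not contain more than three quarters of a relator. We need the following form of Strebel's classification of bigons.

\begin{lemma}\label{lem:ladder}
Let $x$ be a taut word and $y$ a geodesic word that are equal in $G$. There is a van Kampen diagram with sides labelled $x$ and $y$ such that:
\begin{enumerate}
\item Each face $\Pi$ meets the side $x$ in a path, called its \emph{top}. Every edge of $x$ that is not in a top is also an edge of $y$, traversed in the same direction.
\item Each face $\Pi$ shares edges with at most two other faces, along one piece each. The tops of these neighbors immediately precede and follow the top of $\Pi$.
\item The length of the top of $\Pi$ is at least $|\partial\Pi|/2$ minus the lengths of these pieces. In particular, it is at least $(1/2-2\lambda)|\partial\Pi|$.
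\end{enumerate}
\end{lemma}

\begin{proof}
Take a reduced diagram. By Lemma~\ref{lem:green} both sides are embedded, so the diagram is a chain of discs and common subpaths of the sides. A face whose exterior boundary is a single arc in one side has at least four interior arcs, because both sides are taut. Hence each disc is a single face or a ladder of shape $\mathrm{I}_1$, by \cite[Theorem~43]{Str90} in the form stated in \cite[Theorem~3.13]{ACGH}. This gives (1) and (2). Since $y$ is geodesic, it contains at most half of $\partial\Pi$, which gives (3).
\end{proof}

\section{Typical words}

This section takes place in the free group. All constants depend only on $n$.

\subsection{Change of basis}
Let $\B$ be a basis of $F$. Write $|g|_\B$ for word length and $\|g\|_\B$ for translation length in the tree $\Cay(F,\B)$. We call $\B$ \emph{standard} if $\B^\pm$ is conjugate to $\gens^\pm$. Let $L=L(\B)$ be the maximum of $\|z\|_\B$ over the words $z=a$ and $z=ab$, where $a,b\in\gens$ are distinct. We call $\B$ \emph{normalized} if $|a|_\B\leq L$ for all $a\in\gens$.

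\begin{lemma}\label{lem:normalize}
Every basis is conjugate to a normalized one. Only finitely many normalized bases have $L$ below a given bound.
\end{lemma}

\begin{proof}
For $a\in\gens$, the vertices moved at most $L$ by $a$ span a subtree of $\Cay(F,\B)$. Any two of these subtrees meet. This is clear if the axes of $a$ and $b$ meet. If the axes are at distance $D>0$, then $b$ moves the nearest vertex of the axis of $a$ by $\|b\|_\B+2D\leq\|ab\|_\B$. By Helly's property all the subtrees share a vertex $g$, and $g\B g^{-1}$ is normalized. The second claim holds because the spellings of the letters of $\gens$ in an ordered basis determine that basis.
\end{proof}

Let $\B$ be normalized and put $B:=nL$. The bounded cancellation lemma \cite{Coo87}, with the constant given in \cite[Lemma~3.1]{BFH97}, says that if $uv$ is reduced over $\gens$, then $u$ lies within distance $B$ of the segment $[1,uv]$ of $\Cay(F,\B)$. By induction, if $u_1\cdots u_p$ is reduced over $\gens$, then
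\begin{equation}\label{eq:bcc}
|u_1\cdots u_p|_\B\geq\sum_i|u_i|_\B-2B(p-1).
\end{equation}

\begin{definition}[Core]
If $|u|_\B>2B$, the \emph{core segment} of $u$ is the segment $[1,u]$ of $\Cay(F,\B)$ with $B$ edges removed from each end. Its label $\hat u$, a word over $\B$, is the \emph{core} of $u$.
\end{definition}

\begin{lemma}\label{lem:core}
If $g=xuy$ is reduced over $\gens$, then $[1,g]$ contains the $x$--translate of the core segment of $u$. In particular, the $\B$--spelling of $g$ contains $\hat u^{\pm1}$.
\end{lemma}

\begin{proof}
Both $x$ and $xu$ are within distance $B$ of $[1,g]$, and $\Cay(F,\B)$ is a tree.
\end{proof}

Put $m:=4n+1$. A suitable power of the word $z$ realizing $L$ is a reduced word $z_\B$ with $|z_\B|=2m$ and $|z_\B|_\B\geq mL$. If a reduced word $u$ contains $p$ disjoint occurrences of $z_\B$, then cutting at their ends and applying \eqref{eq:bcc} gives
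\begin{equation}\label{eq:special}
|u|_\B\geq p(mL-4B)=pL.
\end{equation}

Fix a reduced word $w_0$ that begins and ends with the same letter of $\gens$ and contains every reduced word of length $2m$. Put $w:=w_0^{2n+1}$. The words $wzw$, for $z\in\gens\cup\{1\}$, are reduced and do not depend on $\B$.

\begin{lemma}\label{lem:block}
Let $\B$ be a normalized basis, $s\in\B$, and $J_0\leq\langle\B\setminus\{s\}\rangle$. Put $J:=\langle J_0,s\rangle$. If the $\gens$--spelling of some $g\in J$ contains $wzw$ for every $z\in\gens\cup\{1\}$, then $J=F$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:special} to the powers of $w_0$ gives $\|w_0\|_\B\geq L$. Hence the core segment of $w$ contains a full period of the axis of $w_0$. The Whitehead graph of $w_0$ over $\gens$ is complete, so by Whitehead's cut vertex lemma \cite{Sta99} no conjugate of $w_0$ lies in a proper free factor. Therefore the core segment of $w$ contains an edge $(e,es)$ labelled $s$.

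By the normal form in $J_0*\langle s\rangle$, every edge labelled $s$ on $[1,g]$ has its endpoints in $J$. If $g=x\,wzw\,y$ is reduced, Lemma~\ref{lem:core} thus gives $xe\in J$ and $xwze\in J$. So $e^{-1}wze\in J$ for all $z\in\gens\cup\{1\}$, and these elements generate $F$.
\end{proof}

\subsection{Balanced words}
Let $A_i(\B)$ be the average of $|u|_\B$ over the reduced words $u$ of length $i$. The sequence $A_i(\B)$ is subadditive, so
\[
\tau(\B):=\lim_i A_i(\B)/i=\inf_iA_i(\B)/i.
\]
This is the generic stretching factor of Kaimanovich, Kapovich, and Schupp. They proved that $\tau(\B)>1$ whenever $\B$ is not standard \cite[Theorem~F]{KKS07}. The first inequality below is a form of a theorem of Kapovich and Lustig \cite{KL15}.

\begin{lemma}\label{lem:tau}
There are $\gamma>0$ and $0<c\leq1/4$ such that every normalized non-standard basis satisfies $\tau(\B)\geq\gamma L(\B)$ and $\tau(\B)\geq1+4c$.
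\end{lemma}

\begin{proof}
Cut a uniformly random reduced word of length $2mp$ into $p$ blocks of length $2m$. Each block equals $z_\B$ with probability $1/(2nq^{2m-1})$. By \eqref{eq:special} we may take $\gamma:=1/(4mnq^{2m-1})$. By Lemma~\ref{lem:normalize}, only finitely many normalized bases have $\tau(\B)\leq2$. The non-standard ones among them have $\tau(\B)>1$, which yields $c$.
\end{proof}

Fix an integer $k\geq\max\{8n/(\gamma c),\,2|w|+1\}$.

\begin{definition}[Balanced]
Cut a reduced word $u$ with $|u|\geq k$, from the left, into blocks of length $k$ and a shorter remainder. We call $u$ \emph{balanced} if each reduced word of length $k$ occurs among the blocks at least
\[
\Bigl(1-\frac c2\Bigr)\frac{|u|}{k}\cdot\frac{1}{2nq^{k-1}}
\]
times.
\end{definition}

In particular, a balanced word contains all the words $wzw$.

\begin{proposition}\label{prop:stretch}
If $u$ is balanced, then $|\hat u|\geq(1+2c)|u|$ for every normalized non-standard basis $\B$.
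\end{proposition}

\begin{proof}
Write $\tau:=\tau(\B)$. Since $A_k(\B)\geq k\tau$, the $\B$--lengths of the blocks add up to at least $(1-c/2)\tau|u|$. Let $p$ be the number of blocks. By Lemma~\ref{lem:tau} and the choice of $k$,
\[
2B(p+1)\leq \frac{4nL|u|}{k}\leq\frac{4n\tau|u|}{\gamma k}\leq\frac c2\,\tau|u|.
\]
Now \eqref{eq:bcc} gives $|u|_\B-2B\geq(1-c)\tau|u|\geq(1-c)(1+4c)|u|\geq(1+2c)|u|$.
\end{proof}

\subsection{Compressible words}
A directed graph with edges labelled by $\gens$ is \emph{folded} if every immersed path has reduced label. The \emph{rose} is the graph with one vertex and one loop for each letter. A \emph{proper graph} is a finite, connected, folded graph of rank between $1$ and $n$ that has no vertex of degree one and is not the rose.

Given an immersed path in a proper graph, cut the graph at the vertices of degree at least three and at the endpoints of the path. This produces at most $3n$ \emph{arcs}, and the path is a concatenation of whole arcs.

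Fix $\mu>0$ with $(2n)^\mu\sqrt{q^2-1}<q$. The following is a version of the readability condition of \cite{AO96,KS05}.

\begin{definition}[Typical]
A reduced word $u$ is \emph{compressible} if it labels a path in a proper graph that crosses at most $\mu|u|$ distinct edges. It is \emph{typical} if it is balanced and not compressible.
\end{definition}

\begin{lemma}\label{lem:rare}
There is $\theta<q$ such that the number of non-typical reduced words of length $i$ is $O(\theta^i)$.
\end{lemma}

\begin{proof}
The blocks of a uniformly random reduced word form a finite irreducible Markov chain with uniform stationary distribution. By the large deviation theorem for such chains \cite[Section~3.1]{DZ98}, the proportion of unbalanced words is exponentially small.

In a proper graph, $\sum_v(\deg v-2)\leq2n-2$, so at most one vertex has degree $2n$. If there is such a vertex, then the number of non-loop edges at it is even and positive. It follows that any edge has at most $q^2-1$ immersed continuations of length two. So there are $O((q^2-1)^{i/2})$ immersed paths of length $i$ from a given vertex.

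The subgraph crossed by a compressible word of length $i$ consists of at most $3n$ arcs of total length at most $\mu i$. Together with the starting vertex, it can be chosen in $O(i^{3n}(2n)^{\mu i})$ ways. The claim follows from the choice of $\mu$.
\end{proof}

\subsection{Admissible presentations}
Fix $\lambda>0$ such that
\[
\lambda\leq\min\Bigl\{\frac1{100},\frac c{16},\frac{\mu}{18n}\Bigr\}\qquad\text{and}\qquad q^\lambda\leq2^{1/8}.
\]
Put $\delta_\ell:=q^{-(1/2+c/4)\ell}$. Fix $\ell_0\geq1/\lambda$ so large that for all $\ell\geq\ell_0$:
\begin{gather}
\sum_{j\geq\ell}4nq^{\lambda j}(q-\delta_\ell)^{1-(1+c)j/2}\leq\delta_\ell<\frac{q^{-\ell/2-1}}{\ell},\label{eq:ell1}\\
\sum_{j\geq\ell}2nq^{\lambda j}\,2^{-(1/4-\lambda)j}\leq\frac12.\label{eq:ell2}
\end{gather}
This is possible because, for large $\ell$, the $j$--th term of the first sum is at most $4nq\cdot q^{-(1/2+3c/8)j}$.

\begin{definition}[Admissible]\label{def:admissible}
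A symmetrized set $\rels$ is \emph{admissible} if it satisfies $C'(\lambda)$, its elements have length at least $\ell_0$ and are not proper powers, and every prefix $u$ of every $r\in\rels$ with $|u|\geq|r|/4$ is typical. A cyclically reduced word is admissible if its symmetrized closure is.
\end{definition}

Symmetrized subsets of admissible sets are admissible.

\begin{lemma}\label{lem:admrare}
There is $\theta<q$ such that the number of non-admissible cyclically reduced words of length $j$ is $O(\theta^j)$.
\end{lemma}

\begin{proof}
Prescribing a subword of length $i$ at a given place in a cyclic word leaves at most $q^{j-i}$ choices. Summing over places and over $i\geq j/4$, Lemma~\ref{lem:rare} bounds the number of words that fail the last condition.

If $r$ fails $C'(\lambda)$ or is a proper power, then some word of length $\lceil\lambda j\rceil$ occurs at two places in the cyclic words $r^{\pm1}$. A reduced word cannot overlap its inverse, so after a cyclic permutation every letter of the second occurrence is determined by an earlier letter. There are $O(j^2q^{(1-\lambda)j})$ such words.
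\end{proof}

\section{Minimal growth of admissible presentations}

Throughout this section $G=\langle\gens\mid\rels\rangle$, where $\rels$ is non-empty and admissible, and $\ell$ is the length of a shortest relator. We use the same symbol for a basis of $F$ and for its image in $G$.

\begin{theorem}\label{thm:main}
Let $\T$ be a finite generating set of $G$ such that $\T^\pm\setminus\{1\}$ is not conjugate to $\gens^\pm$. Then
\[
\omega(G,\T)\geq q-\delta_\ell>\omega(G,\gens).
\]
In particular, $\omega(G)=\omega(G,\gens)$.
\end{theorem}

\subsection{Subgroups with few generators}
For finite presentations the next proposition goes back to \cite{AO96,KS05}. We include the argument to show that our hypotheses suffice.

\begin{proposition}\label{prop:AO}
A tuple of at most $n$ elements of $G$ either generates a free group, or has exactly $n$ entries and is the image of a basis of $F$.
\end{proposition}

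\begin{proof}
We may assume the tuple generates a non-trivial subgroup. Consider finite connected labelled graphs $\Theta$ with a generating tuple of $\pi_1\Theta$ whose labels represent a conjugate of the given tuple. Choose one with the fewest edges. Then $\Theta$ is folded, has no vertex of degree one, and has rank at most $n$. If $\pi_1\Theta\to G$ is injective, the subgroup is free. If $\Theta$ is the rose, the tuple lifts to a generating tuple of $F$, which must be a basis.

Suppose neither holds, so that $\Theta$ is proper. By Lemma~\ref{lem:green} there is an immersed path $P$ in $\Theta$ with label $v$, where $r=vv'\in\rels$ and $|v'|<3\lambda|r|$. Shortening $v$ by one letter if necessary, assume $v'$ is non-empty. Since $v$ is not compressible, $P$ crosses an arc $Q$ of length
\[
|Q|>\frac{\mu|v|}{3n}\geq\frac{\mu|r|}{6n}\geq3\lambda|r|.
\]
The label of $Q$ is too long to be a piece, so $P$ crosses $Q$ exactly once.

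Attach a new path $P'$ labelled $v'$ from the end of $P$ to its start, and attach a $2$--cell along $PP'$. The labelling extends to a homomorphism from the fundamental group of this complex to $G$. The complex collapses through $P'$ onto $\Theta$. It also collapses through $Q$ onto a graph with fewer edges than $\Theta$. This contradicts minimality.
\end{proof}

\begin{proposition}\label{prop:frei}
Let $\B$ be a basis of $F$, let $s\in\B$, and let $J_0$ be a proper subgroup of $\langle\B\setminus\{s\}\rangle$. Then $\langle J_0,s\rangle$ injects into $G$.
\end{proposition}

\begin{proof}
After conjugating we may assume that $\B$ is normalized. By Lemma~\ref{lem:green}, a non-trivial element of the kernel contains a balanced word. Lemma~\ref{lem:block} then gives $J_0*\langle s\rangle=F$, which is false.
\end{proof}

Taking $J_0$ trivial, we see that no element of a basis of $F$ is trivial in $G$. By Nielsen's theorem, every epimorphism from $F$ to a free group of smaller rank kills an element of some basis. Hence $G$ is not free of rank less than $n$.

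\begin{proposition}\label{prop:select}
Let $\T$ be a finite generating set of $G$. Every free subset of $\T$ with at most $n$ elements is contained in an $n$--element subset of $\T$ that is either free or the image of a basis of $F$.
\end{proposition}

\begin{proof}
Enlarge the given subset to a maximal free subset $\U$ of $\T$. We may assume $|\U|<n$. Enumerate $\T\setminus\U$ as $t_1,t_2,\dots$, and put $H_0:=\langle\U\rangle$ and $H_i:=\langle H_{i-1},t_i\rangle$.

Suppose $H_{i-1}$ is free of rank less than $n$. By maximality, the map $\langle\U\rangle*\mathbb Z\to G$ sending the new generator to $t_i$ is not injective. Hence neither is $H_{i-1}*\mathbb Z\to H_i$. If $H_i$ is free, the Hopf property of free groups shows that its rank is again less than $n$.

The last $H_i$ is $G$, so there is an $i$ for which $H_{i-1}$ is free of rank less than $n$ and $H_i$ is not free. By Proposition~\ref{prop:AO}, a basis of $H_{i-1}$ together with $t_i$ lifts to a basis $\B$ of $F$. Let $s\in\B$ be the lift of $t_i$. Then $M:=\langle\B\setminus\{s\}\rangle$ maps isomorphically to $H_{i-1}$. Let $\tilde\U\subset M$ be the lift of $\U$.

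If $\langle\tilde\U\rangle\neq M$, then Proposition~\ref{prop:frei} shows that $\U\cup\{t_i\}$ is free, contrary to maximality. So $\tilde\U$ is a basis of $M$, and $\U\cup\{t_i\}$ is the image of the basis $\tilde\U\cup\{s\}$ of $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:upper}
$\omega(G,\gens)<q-\delta_\ell$.
\end{lemma}

\begin{proof}
Let $u$ be the prefix of length $p:=\lfloor\ell/2\rfloor+1$ of a shortest relator. No geodesic word contains $u$. Among the $q^{p+1}$ reduced extensions of a non-empty reduced word by $p+1$ letters, at least one ends with $u$. Hence
\[
\omega(G,\gens)\leq(q^{p+1}-1)^{1/(p+1)}\leq q-\frac{q^{-p}}{p+1}\leq q-\frac{q^{-\ell/2-1}}{\ell}.
\]
Now use \eqref{eq:ell1}.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\B$ is a non-standard basis of $F$, then $\omega(G,\B)\geq q-\delta_\ell$.
\end{lemma}

\begin{proof}
Conjugation does not change growth, so assume $\B$ is normalized. Let $V$ consist of the cores of the words $h(r)$, for $r\in\rels$, and their inverses. Each $h(r)$ is balanced, so by Proposition~\ref{prop:stretch} its core has length at least
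\[
(1+2c)(1-3\lambda)|r|/2\geq(1+c)|r|/2.
\]
By \eqref{eq:count} and \eqref{eq:ell1}, Lemma~\ref{lem:avoid} applies over the alphabet $\B$ with $\beta=q-\delta_\ell$. Thus, at least $\beta^i$ elements of $F$ of $\B$--length $i$ have $\B$--spellings that avoid $V$. By Lemma~\ref{lem:core}, their $\gens$--spellings contain no $h(r)$. By Corollary~\ref{cor:inject}, they have distinct images in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second inequality is Lemma~\ref{lem:upper}. For the first, suppose $\omega(G,\T)<q-\delta_\ell$. We may assume $\T=\T^\pm$ and $1\notin\T$, and we must show that $\T$ is conjugate to $\gens^\pm$.

The set $\T$ contains no free subset of size $n$. By Lemma~\ref{lem:lower}, it contains no image of a non-standard basis. Hence, by Proposition~\ref{prop:select}, every free subset of $\T$ lies in a subset of $\T$ that is the image of a standard basis. Applying this to the empty set and conjugating, we arrange that $\gens^\pm\subset\T$.

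Let $t\in\T$. Since $G$ is torsion-free, $\{t\}$ is free, so $t=gxg^{-1}$ for some $x\in\gens^\pm$ and $g\in G$. Suppose $t\neq x$. If $\langle x,t\rangle$ were cyclic, a positive power of $t$ would be a non-trivial power of $x$, and Lemma~\ref{lem:conj} would give $t=x$. So by Proposition~\ref{prop:AO} the pair $\{x,t\}$ is free or is the image of a basis. In both cases it lies in the image of a standard basis. Since $x$ and $t$ are conjugate, two distinct letters of $\gens^\pm$ are conjugate in $G$. This contradicts Lemma~\ref{lem:conj}. Hence $\T=\gens^\pm$.
\end{proof}

\subsection{First applications of Theorem~\ref{thm:main}}

\begin{corollary}\label{cor:random}
There is $d=d(n)>0$ with the following property. Choose $N$ cyclically reduced words of length $\ell$ independently and uniformly, where $1\leq N\leq q^{d\ell}$. With probability tending to $1$ exponentially fast in $\ell$, they form an admissible presentation, so the conclusion of Theorem~\ref{thm:main} holds.
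\end{corollary}

\begin{proof}
There are at least $q^\ell$ cyclically reduced words of length $\ell$. By Lemma~\ref{lem:admrare}, the probability that one of the chosen words is not admissible is $O(N(\theta/q)^\ell)$. The probability that two of them share a cyclic subword of length $\lceil\lambda\ell\rceil$, up to inversion, is $O(N^2\ell^2q^{-\lambda\ell})$. Take $d<\min\{\lambda/2,\,1-\log_q\theta\}$.
\end{proof}

\begin{corollary}\label{cor:hopf}
Up to an inner automorphism, every surjective endomorphism of $G$ permutes $\gens^\pm$. In particular, $G$ is Hopfian and $\operatorname{Out}(G)$ is finite.
\end{corollary}

\begin{proof}
If $\psi$ is a surjective endomorphism, then $\omega(G,\psi(\gens))\leq\omega(G,\gens)$. By Theorem~\ref{thm:main}, after composing with an inner automorphism, $\psi$ permutes the $2n$ elements of $\gens^\pm$. Some power of $\psi$ is then the identity.
\end{proof}

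\section{Range of minimal growth rates}

\begin{theorem}\label{thm:interval}
There is $\alpha_n<q$ such that every $\alpha\in[\alpha_n,q]$ equals $\omega(G)$ for some group $G$ with an admissible presentation over $\gens$. The values given by finite admissible presentations are dense in $[\alpha_n,q]$.
\end{theorem}

Groups with finite admissible presentations are torsion-free and hyperbolic. By Theorem~\ref{thm:main}, and since $\omega(F)=q$, it suffices to realize $\alpha$ as $\omega(G,\gens)$. We add relators one at a time. To avoid gaps in the set of values, we show that a single relator of length $j$ lowers the growth rate by less than $(j+1)^3$ relators of length $j+1$ do.

In this section all presentations are admissible, possibly with no relators. We write $\omega:=\omega(G,\gens)$ and $\sigma(t):=\sum_{g\in G}t^{|g|}$. Let $\LL$ be the set of shortlex normal forms for $G$. It is closed under taking subwords. Primes indicate the corresponding objects for groups $G'$ and $G''$. By \eqref{eq:count} and \eqref{eq:ell2}, Lemma~\ref{lem:avoid} applies to the words $h(r)$ with $\beta=2$, so Corollary~\ref{cor:inject} gives
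\[
2\leq\omega\leq q.
\]

\subsection{Concatenating geodesics}
The next lemma is an exact and uniform version of the extension lemmas used for groups with contracting elements, compare \cite{Yan19}.

\begin{lemma}\label{lem:connect}
For any geodesic words $x$ and $y$ there is a word $z$ of length two such that $xzy$ is geodesic, and every geodesic word equal to it in $G$ has the form $x'zy'$ with $x'=x$ and $y'=y$ in $G$.
\end{lemma}

\begin{proof}
Say that a letter $a$ \emph{continues} $x$ if $x_0a$ is a prefix of some $r\in\rels$, where $x_0$ is a suffix of $x$ with $|x_0|\geq|r|/5$. At most one letter continues $x$. Indeed, given two, cyclically permute both relators to start with the shorter of the two suffixes. By $C'(\lambda)$ they then coincide. Symmetrically, at most one letter continues $y$ to the left.

There are at least two letters $z_1$ that do not continue $x$ and for which $xz_1$ is reduced. Likewise there are at least two letters $z_2$ for $y$. Choose them so that $z:=z_1z_2$ is reduced.

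Suppose that a subword of $xzy$ is a subword of a relator $r$, has length at least $(1/2-2\lambda)|r|$, and meets $z$. Then it has at least $|r|/5$ letters in $x$ or in $y$, contrary to the choice of $z$. Thus, all such subwords lie in $x$ or in $y$. In particular, $xzy$ is taut. In the diagram of Lemma~\ref{lem:ladder} between $xzy$ and any geodesic, no top meets $z$. So the geodesic passes through both edges of $z$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:series}
For $0<t<1/\omega$ we have $\dfrac1{1-\omega t}\leq\sigma(t)\leq\dfrac{q^2}{1-\omega t}$.
\end{corollary}

\begin{proof}
Let $s_i$ be the size of the sphere of radius $i$. We know $s_i\geq\omega^i$. Lemma~\ref{lem:connect} gives $s_is_j\leq s_{i+j+2}$. Hence $s_i^p\leq s_{p(i+2)-2}$ for all $p\geq1$, and so $s_i\leq\omega^{i+2}$.
\end{proof}

\subsection{The effect of adding relators}

\begin{lemma}\label{lem:one}
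If $G$ is obtained from $G'$ by adding one relator $r$ of length $j$, then
\[
1-\omega/\omega'\leq16q^2j\,(\omega')^{-j/2}.
\]
\end{lemma}

\begin{proof}
We have $\LL\subset\LL'$. Let $x\in\LL'\setminus\LL$, and let $p$ be its shortest prefix not in $\LL$. Deleting the last letter of $p$ gives a geodesic for $G$, so $p$ is taut for $G$. Apply Lemma~\ref{lem:ladder} to $p$ and its normal form in $G$. These are distinct elements of $\LL'$, so the diagram has a face labelled by $r^{\pm1}$.

Let $j_1$ and $j_2$ be the boundary lengths of the neighbors of this face, with the value $0$ for a missing neighbor. The shared pieces have lengths at most $\lambda j_1$ and $\lambda j_2$. So $p$ contains a word $v=v_1v_0v_2$, where:
\begin{itemize}
\item $v_0$ is a cyclic subword of $r^{\pm1}$ of length at least $j/2-\lambda j_1-\lambda j_2$;
\item for $i=1,2$, the word $v_i$ is empty if $j_i=0$, and otherwise is a subword of length $\lceil j_i/4\rceil$ of a relator of length $j_i$.
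\end{itemize}
Let $W(t)$ be the sum of $t^{|v|}$ over all words of this form. There are at most $2j$ words $v_0$ of each length. For $t\leq1/2$, the bounds \eqref{eq:count} and \eqref{eq:ell2} give
\[
W(t)\leq\frac{2j\,t^{j/2}}{1-t}\Bigl(1+\sum_{i\geq\ell_0}2nq^{\lambda i}\,t^{(1/4-\lambda)i}\Bigr)^2\leq16j\,t^{j/2}.
\]

We can write $x=x_1vx_2$, where $x_1$ is a proper prefix of $p$. Thus $x_1\in\LL$ and $x_2\in\LL'$. For $t<1/\omega'$ it follows that $\sigma'(t)\leq\sigma(t)+\sigma(t)W(t)\sigma'(t)$. By Corollary~\ref{cor:series},
\[
\frac{1-\omega t}{q^2}\leq\frac1{\sigma(t)}\leq\frac1{\sigma'(t)}+W(t)\leq1-\omega't+16j\,t^{j/2}.
\]
Let $t$ tend to $1/\omega'$.
\end{proof}

\begin{lemma}\label{lem:many}
If $G''$ is obtained from $G'$ by adding $N$ new relators of length $j+1$, distinct up to inversion and cyclic permutation, then
\[
1-\omega''/\omega'\geq\frac{N}{q^6j}\,(\omega')^{-j/2}.
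\]
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_N$ be the prefixes of length $p:=\lfloor(j+1)/2\rfloor+1$ of the new relators. They are distinct and are not geodesic in $G''$. They share only pieces with the relators of $G'$, so by Lemma~\ref{lem:ladder} each $u_i$ is the unique geodesic word for its image in $G'$.

Given $x\in\LL''$, an index $i$, and $y\in\LL'$, apply Lemma~\ref{lem:connect} twice in $G'$ to obtain a geodesic $xzu_iz'y$. Let $g\in G'$ be the element it represents. Every geodesic word for $g$ has the form $x'zu_iz'y'$, with $x'=x$ and $y'=y$ in $G'$. Hence $g$ and $|x|$ determine the triple $(x,i,y)$.

Suppose another triple, with first entry $\tilde x$, gives the same $g$. The word $\tilde x$ is a prefix of a geodesic for $g$, and it does not contain $u_i$, so $|\tilde x|<|x|+p+2$. Thus, at most $p+2$ triples give the same element. For $t<1/\omega'$ we obtain
\[
\sigma''(t)\,Nt^{p+4}\,\sigma'(t)\leq(p+2)\,\sigma'(t).
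\]
By Corollary~\ref{cor:series}, $1-\omega''t\geq Nt^{p+4}/(p+2)$. Let $t$ tend to $1/\omega'$, and use $p+4\leq j/2+6$ and $p+2\leq j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:interval}}

\begin{lemma}\label{lem:supply}
For all sufficiently large $\ell$ there is an admissible set with no relator shorter than $\ell$ and with exactly $j^3$ relators of each length $j\geq\ell$, up to inversion and cyclic permutation.
\end{lemma}

\begin{proof}
Take $\theta>1$ as in Lemma~\ref{lem:admrare}, and fix $\theta<\beta<q$. Let $\ell\geq\max\{\ell_0,6/\lambda\}$ be so large that $\sum_{i\geq\ell}2i^4\beta^{1-\lambda i/4}\leq q-\beta$, and that for each $j\geq\ell$ fewer than $\beta^{j-1}$ cyclically reduced words of length $j$ are non-admissible.

We choose the relators in order of length. Suppose the next one is to have length $j$. Let $V$ consist of the cyclic subwords of length $\lceil\lambda|r|/4\rceil$ of $r^{\pm1}$, for all relators $r$ chosen so far. By Lemma~\ref{lem:avoid}, at least $\beta^{j-1}$ reduced words of length $j-1$ avoid $V$. Each can be extended by one letter to a cyclically reduced word, and one of these extensions is admissible. Choose it.

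If it shared a cyclic subword of length $\lceil\lambda|r|\rceil$ with an earlier $r^{\pm1}$, then deleting the added letter would leave a common subword of length at least $(\lambda|r|-1)/2\geq\lceil\lambda|r|/4\rceil$. This has been excluded, so $C'(\lambda)$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Take the set of Lemma~\ref{lem:supply} with $\ell\geq16q^8$, and list its relators as $r_1,r_2,\dots$ in order of length. Let $\alpha_n$ be the growth rate of the group defined by all of them. By Lemma~\ref{lem:upper}, $\alpha_n<q$.

Fix $\alpha\in[\alpha_n,q]$, and put $G_0:=F$. If adding $r_i$ to $G_{i-1}$ gives a group of growth rate at least $\alpha$, we \emph{accept} $r_i$ and call this group $G_i$. Otherwise we \emph{reject} $r_i$ and put $G_i:=G_{i-1}$. Let $G$ be defined by all accepted relators, and let $\omega_i:=\omega(G_i,\gens)$.

The sequence $\omega_i$ is non-increasing, and $\omega(G,\gens)\leq\omega_i$. The sphere of any fixed radius $p$ in $G$ agrees with that in $G_i$ for large $i$, so it has at least $(\lim_i\omega_i)^p$ elements. Therefore
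\[
\omega(G,\gens)=\lim_i\omega_i\geq\alpha.
\]
If no relator is rejected, then $\omega(G,\gens)=\alpha_n\leq\alpha$, and equality holds.

Suppose that $r_i$, of length $j$, is rejected. Put $\epsilon:=16q^2j\,\omega_{i-1}^{-j/2}$. By Lemma~\ref{lem:one},
\begin{equation}\label{eq:reject}
\omega_{i-1}(1-\epsilon)<\alpha.
\end{equation}
By Lemma~\ref{lem:many}, and since $j\geq16q^8$, adding all $(j+1)^3$ relators of length $j+1$ to $G_{i-1}$ gives growth rate at most $\omega_{i-1}(1-\epsilon)<\alpha$. So one of these relators is also rejected.

Hence infinitely many relators are rejected. At each rejection, \eqref{eq:reject} gives $\omega_{i-1}-\alpha<16q^3j\,2^{-j/2}$. Thus, $\lim_i\omega_i=\alpha$ in this case too.

By Theorem~\ref{thm:main}, $\omega(G)=\alpha$, and the finitely presented groups $G_i$ satisfy $\omega(G_i)=\omega_i\to\alpha$.
\end{proof}

\section{Non-Hopfian small cancellation groups}

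Finally, we show that no small cancellation constant makes the typicality hypothesis superfluous. In this section $\lambda$ is an arbitrary positive number.

\begin{theorem}\label{thm:nonhopf}
For every $\lambda>0$ there is a torsion-free, non-Hopfian group $G$ with a $C'(\lambda)$ presentation over $\{a,b\}$. It satisfies $\omega(G)<\omega(G,\{a,b\})$.
\end{theorem}

We may assume $\lambda\leq1/100$. Choose $N$ with $120N+43<\lambda N^2$. Define an endomorphism of the free group by
\[
\phi(a):=aabab,\qquad\phi(b):=aabbb,
\]
and define positive words
\[
u_i:=\prod_{p=iN+1}^{(i+1)N}ab^p\quad(i=1,2,3),\qquad
r_1:=a\,\phi(u_1),\quad r_2:=b\,\phi(u_2),\quad r_3:=u_3.
\]
Note that $|\phi^s(r_i)|\geq5^sN^2$. Write $x^\infty$ for the bi-infinite word with period $x$. An \emph{overlap} of $\phi^s(r_i)$ and $\phi^t(r_j)$ is a common subword of $\phi^s(r_i)^\infty$ and $\phi^t(r_j)^\infty$. When $(s,i)=(t,j)$, the two occurrences are required to be at different places modulo the period.

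\begin{lemma}\label{lem:overlap}
For $0\leq s\leq t$, every overlap of $\phi^s(r_i)$ and $\phi^t(r_j)$ has length less than $5^s(120N+43)$.
\end{lemma}

\begin{proof}
We use two observations.
\begin{enumerate}
\item[(a)] The words $u_i^\infty$ do not contain $aa$. A subword of one of them of length greater than $8N+1$ contains some $ab^pa$, which determines both $i$ and the place.
\item[(b)] The $\phi$--image of a positive word is a concatenation of blocks of length $5$, and $aa$ occurs exactly at the starts of blocks. Every subword of length at least $6$ contains $aa$. So if $z$ occurs at two different places in $\phi$--images, then $|z|\leq5|z'|+8$ for a possibly empty word $z'$ that occurs at the two corresponding places in the preimages.
\end{enumerate}
By (b) and induction on $s$, it suffices to show that overlaps have length at most $120N+41$ when $s=0$. Otherwise there is an overlap of length exactly $120N+42<N^2$.

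Call the first letters of $r_1$ and $r_2$ \emph{exceptional}. Each of the two occurrences of the overlap contains at most one exceptional letter. Deleting these letters leaves at most three parts. Each occurrence of each part $z$ lies in $u_3^\infty$ or in a $\phi$--image. If both lie in $u_3^\infty$, then $|z|\leq8N+1$ by (a). If exactly one does, then $z$ does not contain $aa$, so $|z|\leq5$.

If both lie in $\phi$--images, take $z'$ as in (b). It is a subword of $u_i$, where $i\in\{1,2\}$. Its other occurrence is in $u_j$ if $t=0$, and in $\phi^{t-1}(r_j)^\infty$ if $t\geq1$. If $t=0$ or $(t,j)=(1,3)$, then $|z'|\leq8N+1$ by (a). In the remaining cases $\phi^{t-1}(r_j)^\infty$ consists of blocks and isolated exceptional letters. Since $z'$ does not contain $aa$, we then have $|z'|\leq11\leq8N+1$.

Thus, every part has length at most $40N+13$, and the overlap has length at most $3(40N+13)+2=120N+41$. This is a contradiction.
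\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonhopf}]
A positive word has no non-empty subword in common with the inverse of a positive word. So Lemma~\ref{lem:overlap} shows that the words $\phi^s(r_i)$ are distinct as cyclic words, are not proper powers, and together satisfy $C'(\lambda)$. Omit one of them, and put
\[
G:=\bigl\langle a,b\bigm|\phi^s(r_i)\text{ for all }s\geq0,\ i\in\{1,2,3\}\text{ with }(s,i)\neq(0,3)\bigr\rangle.
\]
This group is torsion-free. Since $\phi$ takes relators to relators, it induces an endomorphism of $G$. This endomorphism is surjective, because $a=\phi(u_1)^{-1}$ and $b=\phi(u_2)^{-1}$ in $G$.

Its kernel $K$ contains $r_3$. The word $r_3$ shares less than $\lambda|r|$ consecutive letters with any relator $r$ of $G$, so $r_3\neq1$ in $G$ by Lemma~\ref{lem:green}. Hence $G$ is not Hopfian, and $K$ is infinite.

By \cite[Theorem~5.2]{ACGH}, a finitely generated $C'(1/6)$ group is growth tight with respect to its defining generators: the quotient by any infinite normal subgroup has strictly smaller growth rate. Therefore
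\[
\omega(G)\leq\omega(G,\{\phi(a),\phi(b)\})=\omega(G/K,\{a,b\})<\omega(G,\{a,b\}).\qedhere
\]
\end{proof}

The group $G$ is acylindrically hyperbolic, see \cite[Remark~6.3]{ACGH}. A recent preprint of Ding and Yang \cite{DY26} proves that such groups are growth tight with respect to every finite generating set. Granting that result, the last display applies to every finite generating set of $G$, so none of them attains $\omega(G)$.

\end{document}
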